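\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Cross $t$-intersecting families]{An exact inequality and linear stability\\ for cross $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
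Let $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}\ell$ be non-empty cross $t$-intersecting families of densities $\alpha$ and $\beta$. We show that, for all non-degenerate $n,k,\ell,t$, the product $\frac{\alpha}{1-\alpha}\cdot\frac{\beta}{1-\beta}$ is maximized by a pair of threshold families. For $k=\ell$ our inequality strengthens the bound $|\cA||\cB|\le M^2$, where $M$ is the Ahlswede--Khachatrian maximum. We then prove a linear stability theorem for this bound throughout the non-degenerate range, with explicit constants that do not depend on $t$. A special case is the conjecture of Frankl, Lee, Siggers and Tokushige that their stability theorem for uniform families holds without shiftedness.
\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\dots,n\}$, and write $\binom{[n]}k$ for the collection of its $k$-element subsets. A family is {\sl $t$-intersecting} if any two of its members share at least $t$ elements. The basic examples are the {\sl Frankl families}
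\[
\cF_r=\Big\{F\in\binom{[n]}k:|F\cap[t+2r]|\ge t+r\Big\},\qquad 0\le r\le k-t.
\]
By the work of Erd\H os, Ko and Rado \cite{EKR}, Frankl \cite{F} and Wilson \cite{W}, the star $\cF_0$ is a largest $t$-intersecting family when $n\ge(t+1)(k-t+1)$. Ahlswede and Khachatrian \cite{AK} showed that for every $n>2k-t$ the largest size is
\[
M=M(n,k,t):=\max_r|\cF_r|.
\]

Families $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}\ell$ are {\sl cross $t$-intersecting} if each member of $\cA$ shares at least $t$ elements with each member of $\cB$. The study of $|\cA||\cB|$ began with Pyber \cite{P} and Matsumoto and Tokushige \cite{MT} for $t=1$. Frankl, Lee, Siggers and Tokushige \cite{FLST} proved $|\cA||\cB|\le\binom{n-t}{k-t}^2$ for $k=\ell$, $t\ge14$ and $n\ge(t+1)k$. They also proved a stability theorem for shifted families, and conjectured that shiftedness is not needed. Their bound was extended to $n\ge(t+1)(k-t+1)$ by Zhang and Wu \cite{ZW} for $t\ge3$, and by Tanaka and Tokushige \cite{TT} for $t=2$. Stars are now known to be optimal in this range for all $\ell\le k$; see \cite{BJ,BJX} and the references there. Beyond the range of stars, Lee, Siggers and Tokushige \cite{LST} treated the $p$-weight problem for fixed $r$ and large $t$.

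The natural candidates for general parameters are the {\sl threshold pairs}
\[
\cT=\Big\{A\in\binom{[n]}k:|A\cap K|\ge u\Big\},\qquad
\cT'=\Big\{B\in\binom{[n]}\ell:|B\cap K|\ge v\Big\},
\]
where $K\subset[n]$ and $u,v$ are integers with $u+v=|K|+t$. Hirschorn \cite{H} conjectured that one of them always maximizes $|\cA||\cB|$. Bulgakov, Kozachinskiy and Vyalyi \cite{BKV} proved this up to a factor $n^2$, but disproved the exact statement.

Our first result shows that the exact statement is true for all parameters once each size is replaced by the corresponding odds. Throughout the paper we assume
\begin{equation}\label{standing}
1\le t\le\min\{k,\ell\},\qquad s:=n-k-\ell+t\ge1,\qquad s+t\ge3.
\end{equation}
Only degenerate cases are excluded. If $s\le0$, then any two families are cross $t$-intersecting. If $s=t=1$, then only complementary sets are forbidden.

\begin{theorem}\label{odds-thm}
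Among non-empty cross $t$-intersecting families $\cA\subset\binom{[n]}k$ and $\cB\subset\binom{[n]}\ell$, the maximum of
\[
R(\cA,\cB):=\frac{|\cA|}{\binom nk-|\cA|}\cdot\frac{|\cB|}{\binom n\ell-|\cB|}
\]
is attained by a threshold pair. If $s,t\ge2$, then it is attained only by threshold pairs. If $k=\ell$, then it equals $M^2/\big(\binom nk-M\big)^2$.
\end{theorem}

For $k=\ell$ this implies $|\cA||\cB|\le M^2$, and it says more whenever $|\cA|\ne|\cB|$. Our second result describes the pairs that come close to this bound. Its only parameter is
\[
\delta:=\frac{s+t-2}n=1-\frac{2(k-t+1)}n\in(0,1).
\]
Shifted families are defined in Section~\ref{sec:tools}.

\begin{theorem}\label{stab-thm}
Let $\cA,\cB\subset\binom{[n]}k$ be cross $t$-intersecting. Then $\sqrt{|\cA||\cB|}\le M$. Suppose that $\sqrt{|\cA||\cB|}\ge(1-\eps)M$, and that one of the following holds.
\begin{enumerate}
\item $0\le\eps\le10^{-8}\delta^3$.
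\item $0\le\eps\le10^{-5}\delta$, and both families are shifted.
\end{enumerate}
Then there is a threshold pair $(\cT,\cT')$ such that
\[
|\cA\sd\cT|\le10^4\,\frac\eps\delta\,|\cA|\quad\text{and}\quad
|\cB\sd\cT'|\le10^4\,\frac\eps\delta\,|\cB|.
\]
\end{theorem}

We write $\cF\cong\cG$ if a permutation of $[n]$ maps $\cF$ onto $\cG$.

\begin{cor}\label{star-cor}
Let $0<\zeta\le1$, $n\ge(1+\zeta)(t+1)(k-t+1)$ and $0\le\eps\le10^{-9}\zeta^3$. If $\cA,\cB\subset\binom{[n]}k$ are cross $t$-intersecting and $\sqrt{|\cA||\cB|}\ge(1-\eps)\binom{n-t}{k-t}$, then some $\cF\cong\cF_0$ satisfies
\[
|\cA\sd\cF|+|\cB\sd\cF|\le10^5\,\frac\eps\zeta\binom{n-t}{k-t}.
\]
\end{cor}

Taking $\eps=10^{-9}\zeta^3\eta$ gives \cite[Theorem~1.2]{FLST}, up to isomorphism, for arbitrary families and every $t\ge1$. This proves the conjecture mentioned above. Wu and Feng \cite{WF} proved a $p$-weight analogue for $p<1/(t+1)$, with a constant depending on $t$ and $p$. Stability results for uniform families were obtained by Wan and Wang \cite{WW} for $t=1$, and by Wen and Lv \cite{WL} for $n\ge7(k-t+1)k^2$.

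Theorem~\ref{stab-thm} also applies to a single family.

\begin{cor}\label{single-cor}
If $\cA\subset\binom{[n]}k$ is $t$-intersecting and $|\cA|\ge(1-\eps)M$ with $0\le\eps\le10^{-8}\delta^3$, then $|\cA\sd\cF|\le10^4(\eps/\delta)|\cA|$ for some $r$ and some $\cF\cong\cF_r$.
\end{cor}

The closest earlier result is due to Ellis, Keller and Lifshitz \cite{EKL}. They bound $|\cA\setminus\cF|$ by a higher power of $\eps$, but their constants depend on $t$, and $k/n$ must stay below and away from $1/2$.

The factor $1/\delta$ in Theorem~\ref{stab-thm} has the right order. Let $t=1$, and let $\cA=\cB$ be the shifted family of all $k$-sets that either contain $1$ and meet $\{2,\dots,31\}$, or contain $\{2,\dots,31\}$. Let $n\to\infty$ with $k/n\to p$, where $p$ is slightly below $1/2$, and put $q=1-p$. In the limit $\delta=q-p$ and $\eps=q(q^{29}-p^{29})\le29\delta q^{29}$, so (ii) holds. The nearest threshold family is the star, and its relative distance from $\cA$ is at least $q^{30}\ge\eps/(60\delta)$.

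Nor can we require $\cT=\cT'$ in Theorem~\ref{stab-thm}. If $n=(t+1)(k-t+1)$ and $k\to\infty$, then the threshold pair with $|K|=u=t+1$ and $v=t$ has product $(1-t/(t+1)^2+o(1))M^2$. Yet its two sizes differ by a factor of about $t^2$.

Two questions remain open. We conjecture that a condition $\eps\le c_0\delta$, with an absolute constant $c_0$, suffices for all families; we can prove this only for shifted ones. The difference matters only when $\delta\to0$. Also, Theorem~\ref{odds-thm} does not determine the maximum of $|\cA||\cB|$ when $k\ne\ell$.

Our proofs start from the generating set exchange of \cite{AK}, in the two-family form used in \cite{ZW}, and from its mirror image, the pushing--pulling exchange of \cite{AK2}. The quantity $R$ is borrowed from the eigenvalue method. The new point is that, for this quantity, the two exchanges add up to a covariance bound that is too strong to hold, unless both take place at the same position. For stability we run the argument on a penalized problem, as in the selection principle of Cicalese and Leonardi \cite{CL}; see also \cite{BBJ}. We then undo the shifts one at a time, and improve the estimate after each step. Bootstrapping of this kind was used in \cite{EKL} and by Keevash and Long \cite{KL}.

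Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:general} we prove Proposition~\ref{critical-prop}, on locally optimal pairs, and deduce Theorem~\ref{odds-thm}. In Section~\ref{sec:stability} we prove Proposition~\ref{shifted-prop}, and deduce Theorem~\ref{stab-thm} and its corollaries. Section~\ref{sec:application} contains an application to Johnson graphs.

\section{Tools}\label{sec:tools}

Let $\mu$ be the uniform probability measure on $\binom{[n]}k$ or $\binom{[n]}\ell$, as appropriate. A {\sl pair} always means a cross $t$-intersecting pair $P=(\cA,\cB)$, and we write $\alpha=\mu(\cA)$ and $\beta=\mu(\cB)$. A pair is {\sl proper} if both families are non-empty. A threshold pair is {\sl standard} if $K=[m]$ for some $m\ge0$. A proper threshold pair has $u\le\min\{|K|,k\}$ and $v\le\min\{|K|,\ell\}$, so $t\le|K|\le n-s$.

\begin{lemma}\label{sum-lem}
Every proper pair satisfies $\alpha+\beta<1$.
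\end{lemma}

\begin{proof}
Join a $k$-set to an $\ell$-set if they share fewer than $t$ elements. This bipartite graph is biregular. To see that it is connected, take $k$-sets $A_1,A_2$ with $|A_1\cap A_2|=k-1$. If $t\ge2$, add $t-2$ elements of $A_1\cap A_2$ to $[n]\setminus(A_1\cap A_2)$. Otherwise $s\ge2$, and we take $[n]\setminus(A_1\cup A_2)$. The resulting set has at least $\ell$ elements and meets each $A_i$ in $t-1$ elements. So $A_1$ and $A_2$ have a common neighbour.

The edges meeting $\cA$ and those meeting $\cB$ form disjoint sets, of proportions $\alpha$ and $\beta$. By connectivity some edge lies in neither.
\end{proof}

Let $c>0$ be the maximum of $\alpha\beta/(1-\alpha-\beta)$ over proper pairs, and define
\[
\Psi(P):=\log\frac{(\alpha+c)(\beta+c)}{c(1+c)}.
\]
Then $\Psi(P)\le0$ for every pair. Since $1/R=1+(1-\alpha-\beta)/(\alpha\beta)$, a proper pair maximizes $R$ iff $\Psi(P)=0$. For families of the same uniformity put
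\[
\rho(\cF,\cG):=\frac{\mu(\cF\sd\cG)}{\mu(\cF\cup\cG)+c}.
\]
This is a metric, because it is the Marczewski--Steinhaus distance \cite{MS} after an atom of mass $c$ is added to every family. For two pairs, $\rho$ denotes the sum of the two distances.

For $i<j$, the {\sl shift} $S_{ij}$ replaces $j$ by $i$ in each member of a family that contains $j$ but not $i$, unless the new set is already a member. A family fixed by all these shifts is {\sl shifted}. Applied to both families of a pair, a shift preserves the sizes and the cross $t$-intersecting property, and finitely many shifts produce a shifted pair; see \cite[Section~2]{FLST}.

The {\sl reflection} $F\mapsto\{n+1-x:x\in[n]\setminus F\}$ changes $(k,\ell,t,s)$ into $(n-k,n-\ell,s,t)$. It preserves $\mu$, and it maps pairs to pairs, shifted families to shifted families, standard threshold pairs to standard threshold pairs, and Frankl families to Frankl families.

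Let $Z_j(F)=|F\cap[j]|$. For a shifted family $\cF$ and $1\le h<n$, let $J_h(\cF)$ be the measure of the set of members that leave $\cF$ under the transposition $(h\ \,h+1)$. We call $h$ a {\sl break} of $\cF$ if $J_h(\cF)>0$. Reflection turns $J_h$ into $J_{n-h}$. The family $\{Z_m\ge u\}\subset\binom{[n]}k$ has no break other than $m$, and for it
\begin{equation}\label{J-threshold}
\begin{split}
J_m&=\frac{(m-u+1)(k-u+1)}{m(n-m)}\Pr(Z_m=u-1)\\
&=\frac{u(n-m-k+u)}{m(n-m)}\Pr(Z_m=u).
\end{split}
\end{equation}

\begin{lemma}\label{cov-lem}
If $\cF$ is shifted and $1\le j<n$, then
\[
\Cov(1_\cF,Z_j)=\sum_{h=1}^{n-1}\frac{\min\{h,j\}\,(n-\max\{h,j\})}n\,J_h(\cF).
\]
\end{lemma}

\begin{proof}
Let $d_i=\mu\{F\in\cF:i\in F\}$. Shiftedness gives $J_h=d_h-d_{h+1}$. The covariance equals $\sum_{i\le j}d_i-\frac jn\sum_id_i=\frac1n\sum_{i\le j<i'}(d_i-d_{i'})$, and the formula follows by telescoping.
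\end{proof}

Fix $1\le j<n$. Let $Z=Z_j(A)$ and $W=j+t-1-Z_j(B)$, where $A$ is a uniformly random $k$-set and $B$ is a uniformly random $\ell$-set. Put
\begin{equation}\label{w-def}
w_j:=\E W-\E Z=\frac{j(n-j)}n\Big(\frac{t-1}j+\frac{s-1}{n-j}\Big)>0.
\end{equation}

\begin{lemma}\label{LR-lem}
For $i<i'$ we have $\Pr(Z=i')\Pr(W=i)\le\Pr(Z=i)\Pr(W=i')$.
\end{lemma}

\begin{proof}
Let $h=n-j-k$, and read $1/x!$ as $0$ for negative $x$. Up to constant factors, $\Pr(Z=i)$ and $\Pr(W=i)$ are the reciprocals of
\begin{gather*}
i!\,(h+i)!\,(j-i)!\,(k-i)!\qquad\text{and}\\
(i-t+1)!\,(h+i-s+1)!\,(j-i+t-1)!\,(k-i+s-1)!.
\end{gather*}
On the support of $Z$, which is an interval, the ratio $\Pr(W=i)/\Pr(Z=i)$ is therefore a product of four non-negative non-decreasing functions. Moreover $W$ takes no value below this interval.
\end{proof}

\begin{lemma}\label{upper-lem}
If $s,t\ge2$, then every $\cA\subset\binom{[n]}k$ satisfies
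\[
\Cov(1_\cA,Z_j)<w_j(\mu(\cA)+c).
\]
\end{lemma}

\begin{proof}
The quantity $\Cov(1_\cA,Z)-w_j\mu(\cA)=\E[1_\cA(Z-\E Z-w_j)]$ is maximized by a family $\{Z\ge u\}$, so we may take $\cA$ to be of this form. Let $C=\Cov(1_\cA,Z)$. The threshold pair determined by $[j]$ and $u$ has $\alpha=\Pr(Z\ge u)$ and $\beta=\Pr(W<u)$. The case $\alpha=0$ is clear, so let $\alpha>0$.

Multiply the inequality of Lemma~\ref{LR-lem} by $i'-i$ and sum over $i<i'$ in an interval $I$. This gives $\E[Z\mid Z\in I]\le\E[W\mid W\in I]$ whenever both sides are defined. For $I=[u,\infty)$ the inequality is strict, because
\[
\max W=\min\{j+t-1,\,k+s-1\}>\max Z.
\]
If $\beta=0$, we get $C/\alpha<w_j$ and are done. Otherwise
\[
(1-\beta)\,\E[Z\mid Z\ge u]+\beta\,\E[Z\mid Z<u]<\E W.
\]
The two conditional means are $\E Z+C/\alpha$ and $\E Z-C/(1-\alpha)$. Hence
\[
C<w_j\,\frac{\alpha(1-\alpha)}{1-\alpha-\beta}
=w_j\Big(\alpha+\frac{\alpha\beta}{1-\alpha-\beta}\Big)\le w_j(\alpha+c).\qedhere
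\]
\end{proof}

The next fact restates the classical spectrum of the inclusion matrices; see, e.g., \cite{GM}. The normalized disjointness matrix of $a$-sets against $b$-sets in a $q$-set has squared singular values $\prod_{h=0}^{i-1}\frac{(a-h)(b-h)}{(q-a-h)(q-b-h)}$ for $0\le i\le\min\{a,b\}$, where $i=0$ belongs to the constant functions. Singular values multiply under tensor products.

\begin{fact}\label{sv-fact}
Let $(X,Y)$ be a uniformly random pair of disjoint subsets of a $q$-set, of sizes $a$ and $b$. Put $\sigma=\sqrt{ab/((q-a)(q-b))}\le(a+b)/q$ if $ab>0$, and $\sigma=0$ otherwise. Then all real functions $\phi,\phi'$ satisfy
\[
|\Cov(\phi(X),\phi'(Y))|\le\sigma\sqrt{\Var\phi(X)\,\Var\phi'(Y)}.
\]
For two independent such pairs, the same holds for $\phi(X_1,X_2)$ and $\phi'(Y_1,Y_2)$ with $\sigma=\max\{\sigma_1,\sigma_2\}$.
\end{fact}

Let $T=(\cT,\cT')$ be a proper threshold pair with $|K|=m$. Let $J,J'>0$ be the values of $J_m$ for the two families of its standard copy. Define
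\[
\gamma(T):=\min\Big\{\frac{t-1}{m-1},\frac{s-1}{n-m-1}\Big\},\qquad
d(P,T):=\frac{\mu(\cA\sd\cT)}J+\frac{\mu(\cB\sd\cT')}{J'},
\]
where $0/0$ is read as $1$. The following lemma is a quantitative form of the connectivity argument in \cite{AK} and \cite[Section~2]{FLST}.

\begin{lemma}\label{unshift-lem}
Suppose that $\gamma=\gamma(T)>0$, and let $P$ be a pair. Then
\[
d(P,T_1)\le\frac3\gamma\,d(S_{ij}P,T),
\]
where $T_1$ is either $T$ or its image under the transposition $(i\ j)$.
\end{lemma}

\begin{proof}
Put $e=d(S_{ij}P,T)$. The shift preserves the number of members of a family in each orbit of the transposition. So an orbit on which $1_\cT$ is constant contributes equally to $\cA\sd\cT$ and to $S_{ij}\cA\sd\cT$, and likewise for $\cB$. This settles the case $|K\cap\{i,j\}|\ne1$. Otherwise write $\{i,j\}=\{x,y\}$ with $x\in K$.

The remaining orbits are $\{U\cup\{x\},U\cup\{y\}\}$, where $U$ is a $(k-1)$-set avoiding $x,y$ with $|U\cap K|=u-1$. There are $J\binom nk$ such sets $U$. Put
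\[
\phi(U)=1_\cA(U\cup\{x\})-1_\cA(U\cup\{y\}).
\]
The orbit of $U$ contributes $1-\phi(U)$ to $|\cA\sd\cT|$. If $\phi(U)=0$, it also contributes $1$ to $|S_{ij}\cA\sd\cT|$. Define $U'$ and $\phi'$ in the same way for $\cB$.

Choose $U$ and $U'$ at random as follows. Their complements in $K\setminus\{x\}$ form a uniformly random pair of disjoint sets; these have total size $m-t$. Independently, $U\setminus K$ and $U'\setminus K$ form a uniformly random pair of disjoint subsets of $[n]\setminus(K\cup\{y\})$; these have total size $n-m-s$. Each of $U,U'$ is then uniformly distributed, and $|U\cap U'|=t-1$. So $\phi(U)\phi'(U')\ne-1$, and therefore $\E\phi\phi'\ge1-e$.

Let $a=\E\phi$ and $b=\E\phi'$. Fact~\ref{sv-fact} applies with $\sigma\le1-\gamma$, and gives
\[
1-e\le ab+(1-\gamma)\sqrt{(1-a^2)(1-b^2)}\le ab+(1-\gamma)(1-ab).
\]
Thus $1-ab\le e/\gamma$. Replacing $T$ by its image changes the signs of $a$ and $b$, so we may choose $T_1$ with $a+b\ge0$. Then $2ab\le a+b$, and
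\[
d(P,T_1)\le e+(1-a)+(1-b)\le e+2(1-ab)\le3e/\gamma.\qedhere
\]
\end{proof}

\section{Results about arbitrary uniformities}\label{sec:general}

Let $0\le\kappa<1/2$. A shifted pair $P$ is {\sl $\kappa$-critical} if every shifted pair $Q$ satisfies
\[
\Psi(Q)\le\Psi(P)+\kappa\rho(P,Q).
\]
The following result is used with $\kappa=0$ for Theorem~\ref{odds-thm}, and with $\kappa>0$ for Theorem~\ref{stab-thm}.

\begin{prop}\label{critical-prop}
If $P=(\cA,\cB)$ is $\kappa$-critical, then one of the following holds.
\begin{enumerate}
\item $P$ is a standard threshold pair.
\item There are integers $m_0,m$ with $t\le m_0\le m-2$ and $m\le n-s$ such that, for $m_0\le j\le m$ and $\cF\in\{\cA,\cB\}$,
\[
\Cov(1_\cF,Z_j)\ge\Big(w_j-8\kappa\,\frac{j(n-j)}n\Big)(\mu(\cF)+c).
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{critical-prop}: Setup}
Let $\cB^*$ consist of all $\ell$-sets that meet every member of $\cA$ in at least $t$ elements. This family is shifted. Indeed, let $B'$ arise from $B\in\cB^*$ by replacing $j$ by $i<j$, and suppose that $|A\cap B'|<|A\cap B|$ for some $A\in\cA$. The same replacement turns $A$ into some $A'\in\cA$, and $|A\cap B'|=|A'\cap B|\ge t$.

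Replacing $\cB$ by $\cB^*$ increases $\Psi$ by $-\log(1-\rho)\ge\rho$, where $\rho=\rho(\cB,\cB^*)$. Hence $\cB=\cB^*$. In the same way no set can be added to $\cA$. In particular $\cA$ and $\cB$ have the same symmetries, and so the same breaks.

If one family is empty, then the other is complete, and (i) holds with $K=\emptyset$. So let $P$ be proper. Neither family is complete, so breaks exist. Let $m_0$ be the first and $m$ the last, and put $N=n-m$.

\subsection{Proof of Proposition \ref{critical-prop}: The last break}
For $X\subset[m-1]$, the {\sl block} of $X$ consists of the $k$-sets $A$ with $A\cap[m-1]=X$, and its {\sl rank} is $|X|$. A block is {\sl split} if it meets $\cA$ but is not contained in $\cA$. The family $\cA$ is shifted and invariant under the permutations of $[n]\setminus[m]$. So it meets a split block exactly in the sets that contain $m$. We use the same terms for $\cB$.

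\begin{claim}\label{conflict}
Let $A\notin\cA$ lie in a split block of rank $a$, and let $B\in\cB$ satisfy $|A\cap B|<t$. Then $B$ lies in a split block of rank $m+t-2-a$.
\end{claim}

\begin{proof}
We have $m\notin A$, and $A$ contains some $z>m$. For each such $z$, the set $A_1=(A\setminus\{z\})\cup\{m\}$ lies in $\cA$. This forces $m\in B$, $z\notin B$ and $|A_1\cap B|=t$. Thus $A\cap B$ is a $(t-1)$-subset of $[m-1]$.

The set $(B\setminus\{m\})\cup\{z\}$ meets $A_1$ in only $t-1$ elements, so the block of $B$ is split. If some $y<m$ were outside $A\cup B$, then $(A_1\setminus\{m\})\cup\{y\}\in\cA$ would meet $B$ in only $t-1$ elements. Hence $[m-1]\subset A\cup B$, and the two ranks add up to $(m-1)+(t-1)$.
\end{proof}

Since $m$ is a break, $\cA$ has a split block, say of rank $a$. Let $\cX$ be the union of its split blocks of rank $a$. Let $\cY$ be the union of the split blocks of $\cB$ of rank $m+t-2-a$. No set can be added to $\cA$, so Claim~\ref{conflict} shows that $\cY\ne\emptyset$. By the claim and its counterpart for $\cB$,
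\begin{equation}\label{exchange}
(\cA\cup\cX,\ \cB\setminus\cY)\qquad\text{and}\qquad(\cA\setminus\cX,\ \cB\cup\cY)
\end{equation}
are cross $t$-intersecting.

These pairs are also shifted. To check this for $\cA\cup\cX$ and $\cA\setminus\cX$, it suffices to replace $i+1$ by $i$ in a member $A$, obtaining $A'$. If $i\ge m$, the block does not change. If $i\le m-2$, the rank does not change, a block inside $\cA$ goes to a block inside $\cA$, and a split block goes to a block that meets $\cA$. If $i=m-1$, then $m\in A$, so $A\in\cA$; hence $A'\in\cA$, and $A'\notin\cX$ because $m\notin A'$. In each case $A'$ stays in the family. The same argument applies to $\cB$.

\begin{lemma}\label{jump-lem}
We have $t\le m_0$ and $m\le n-s$. For $\cF\in\{\cA,\cB\}$,
\[
\frac{J_m(\cF)}{\mu(\cF)+c}\ge\frac{s-1}{n-m}-4\kappa
\qquad\text{and}\qquad
\frac{J_{m_0}(\cF)}{\mu(\cF)+c}\ge\frac{t-1}{m_0}-4\kappa.
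\]
\end{lemma}

\begin{proof}
By reflection it suffices to treat $m$. Each set in $\cX$ has $e$ elements outside $[m-1]$, and each set in $\cY$ has $e'$ such elements, where $1\le e,e'\le N$ and
\[
e+e'=k+\ell-(m+t-2)=N+2-s.
\]
Thus $N\ge s$. Put $p=e/(N+1)$, $p'=e'/(N+1)$, $q=1-p$ and $q'=1-p'$. Then $\cA$ contains a proportion $p$ of $\cX$, $\cB$ contains a proportion $p'$ of $\cY$, and
\[
q-p'=q'-p=\frac{s-1}{N+1}.
\]
Define
\[
U=\frac{\alpha+c}{pq\,\mu(\cX)},\qquad V=\frac{\beta+c}{p'q'\,\mu(\cY)}.
\]
The first pair in \eqref{exchange} moves $\cA$ by the distance $x=1/(1+pU)$ and $\cB$ by the distance $y=1/(q'V)$. It changes $\Psi$ by $\log\frac{1-y}{1-x}$. If $x>y$, this change is at least $x-y$, so criticality gives $x-y\le2\kappa x$. In any case $(1-2\kappa)x\le y$. Together with the same argument for the second pair, this gives
\[
(1-2\kappa)q'V\le1+pU,\qquad(1-2\kappa)qU\le1+p'V.
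\]
Use the inequality whose left side contains the larger of $U$ and $V$. It yields
\[
\frac1{\max\{U,V\}}\ge\frac{s-1}{N+1}-2\kappa.
\]
Finally, $J_m(\cA)$ counts all sets of $\cX$ that contain $m$ but not $m+1$. Hence
\[
J_m(\cA)\ge\frac{N+1}N\,pq\,\mu(\cX)=\frac{N+1}N\cdot\frac{\alpha+c}U
\ge\Big(\frac{s-1}N-4\kappa\Big)(\alpha+c),
\]
and similarly for $\cB$.
\end{proof}

\subsection{Proof of Proposition \ref{critical-prop}: Combining the two breaks}
If $m_0=m$, then $\cA=\{Z_m\ge u\}$ and $\cB=\{Z_m\ge v\}$ for some $u,v$. The split blocks have ranks $u-1$ and $v-1$. So $u+v=m+t$, and (i) holds.

Suppose that $m=m_0+1$. Then membership in $\cA$ depends only on $Z_{m_0}+Z_m$, and by shiftedness $\cA=\{Z_{m_0}+Z_m\ge h\}$ for some integer $h$. This family is $\{Z_{m_0}\ge h/2\}$ if $h$ is even, and $\{Z_m\ge(h+1)/2\}$ if $h$ is odd. It has only one break, which is a contradiction.

Finally let $m\ge m_0+2$ and $m_0\le j\le m$. Keeping two terms in Lemma~\ref{cov-lem}, we get
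\[
\Cov(1_\cF,Z_j)\ge\frac{m_0(n-j)}nJ_{m_0}(\cF)+\frac{j(n-m)}nJ_m(\cF).
\]
Now (ii) follows from Lemma~\ref{jump-lem} and \eqref{w-def}. \qed

\begin{proof}[Proof of Theorem~\ref{odds-thm}]
If $t=1$, then Fact~\ref{sv-fact} applied to $1_\cA$ and $1_\cB$ gives the familiar eigenvalue bound $R\le k\ell/((n-k)(n-\ell))$. Two stars with the same centre attain it. The case $s=1$ follows by reflection.

Let $s,t\ge2$, and let $P$ maximize $R$. Shifting turns $P$ into a $0$-critical pair. Lemma~\ref{upper-lem} rules out (ii) of Proposition~\ref{critical-prop}, so this pair is a threshold pair $T$. We have $\gamma(T)>0$. Undoing the shifts with Lemma~\ref{unshift-lem}, we see that $P$ is a threshold pair too.

Now let $k=\ell$. Among the proper standard threshold pairs with $\Psi=0$ and $u\ge v$, choose one with $u-v$ minimal, and let $K=[m]$. It suffices to show that $u=v$, since the pair is then $(\cF_r,\cF_r)$. Suppose that $u>v$. Let $J,J'$ be the values of $J_m$ for the two families, and put
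\begin{gather*}
\delta_1=\frac{t-1}m,\qquad\delta_2=\frac{s-1}{n-m},\qquad\bar\delta=\frac{\delta_1+\delta_2}2,\\
\xi=\frac{m-u+1}m,\qquad\eta=\frac{k-u+1}{n-m},\qquad
U=\frac{\alpha+c}J,\qquad V=\frac{\beta+c}{J'}.
\end{gather*}
Both $u-1$ and $u$ are values of $Z_m$, so $0<\xi,\eta\le1$. By Lemma~\ref{jump-lem}, the number $L:=1-\bar\delta V$ is non-negative.

Consider the threshold pairs with parameters $([m-1],u-1,v)$ and $([m+1],u,v+1)$. All four families contain $\{Z_m\ge u\}$, so both pairs are proper. By minimality both have $\Psi<0$. By \eqref{J-threshold}, their measures are
\[
\Big(\alpha+\frac J\eta,\ \beta-\frac{J'}{\eta+\delta_2}\Big)
\qquad\text{and}\qquad
\Big(\alpha+\frac J\xi,\ \beta-\frac{J'}{\xi+\delta_1}\Big).
\]
Hence $(\eta+\delta_2)V<1+\eta U$ and $(\xi+\delta_1)V<1+\xi U$. Adding these gives
\begin{equation}\label{balance}
(\xi+\eta)(V-U)<2L.
\end{equation}

Let $z=(m+t-1)/2=\E Z_m+w_m/2$, which is the midpoint of $[v,u-1]$. Since $k=\ell$, the variable $W$ in Lemma~\ref{LR-lem} is distributed as $2z-Z_m$. That lemma therefore gives $\Pr(Z_m=z+y)\le\Pr(Z_m=z-y)$ for $y>0$. So the mean of $Z_m$ on $\{v\le Z_m<u\}$ is at most $z$. By Lemma~\ref{cov-lem} and \eqref{w-def}, this says that $J'-J\le\bar\delta(\beta-\alpha)$. Consequently
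\[
(V-U)J\ge V\big(J'-\bar\delta(\beta-\alpha)\big)-(\alpha+c)=(\beta-\alpha)L.
\]
Also $\beta-\alpha\ge\Pr(Z_m=u-1)=J/(\xi\eta)$. Thus
\[
(\xi+\eta)(V-U)\ge\Big(\frac1\xi+\frac1\eta\Big)L\ge2L,
\]
which contradicts \eqref{balance}.
\end{proof}

\section{Results about stability}\label{sec:stability}

In this section $k=\ell$. Put
\[
f_r=\mu(\cF_r),\qquad f=\max_rf_r,\qquad g=1-2f,\qquad\kappa=\frac\delta{300}.
\]
By Lemma~\ref{sum-lem} and Theorem~\ref{odds-thm}, we have $g>0$ and
\begin{equation}\label{c-value}
c=\frac{f^2}g,\qquad c(1+c)=(f+c)^2,\qquad f+2c=\frac fg.
\end{equation}
By \eqref{w-def} we also have $w_j\ge\delta j(n-j)/n$. Theorem~\ref{stab-thm} will follow from the next result.

\begin{prop}\label{shifted-prop}
For every shifted pair $P$ there is a standard threshold pair $T$ such that
\[
\Psi(P)\le\Psi(T)-\kappa\rho(P,T).
\]
\end{prop}

\subsection{Proof of Proposition \ref{shifted-prop}}
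By reflection we may assume that $s\ge2$. We first need a version of Lemma~\ref{upper-lem} with room to spare.

\begin{lemma}\label{slack-lem}
Let $\max\{t,2\}\le j\le n-s$ and $j\equiv t\pmod2$. Then every $\cA\subset\binom{[n]}k$ satisfies
\[
\Cov(1_\cA,Z_j)\le\frac{w_j}2\Big(\mu(\cA)+c+\frac{14}{15}(f+c)\Big).
\]
\end{lemma}

\begin{proof}
Write $j=t+2r$ and $Y=Z_j-(j+t-1)/2$. Then $Y$ takes values in $\mathbb Z+\frac12$, $\E Y=-w_j/2$ and $\Pr(Y>0)=f_r$. Put
\[
a=\frac{j-t+1}2,\quad b=\frac{n-j-s+1}2,\quad a'=a+t-1,\quad b'=b+s-1.
\]
The probability $\pi(y)=\Pr(Y=y)$ is proportional to
\[
\frac1{(a-y)!\,(b-y)!\,(a'+y)!\,(b'+y)!}.
\]
In particular $\pi(1/2)>0$, and $\pi$ is non-increasing for $y>0$. For $0<y\le\min\{a,b\}$,
\[
\log\frac{\pi(-y)}{\pi(y)}=\sum_{i=1-y}^{y}\log\Big[\Big(1+\frac{t-1}{a+i}\Big)\Big(1+\frac{s-1}{b+i}\Big)\Big].
\]
The summand is positive and convex in $i$, and the $2y$ indices are symmetric about $1/2$. So the average of the terms is non-decreasing in $y$. Put $\nu(y)=\pi(-y)-\pi(y)\ge0$ for $y>0$. It follows that both $\pi(-y)/\pi(y)$ and $\nu(y)/(y\pi(y))$ are non-decreasing on $0<y\le\min\{a,b\}$. For larger $y$ we have $\pi(y)=0$.

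Let $e=\E[Y\mid Y>0]$, and let $e'$ be the mean of the distribution proportional to $\nu$. Thus
\[
e'=\frac{w_j/2}{1-2f_r}.
\]
We claim that $e'\ge\frac{15}{14}e$.

First let $e\ge3/5$. By the monotonicity above, $e'$ is at least the mean of the distribution on $y>0$ proportional to $y\pi(y)$. That mean is $\E[Y^2\mid Y>0]/e$. Condition on $Y>0$, and add to $Y$ an independent uniform variable on $[-\frac12,\frac12]$. The sum has a non-increasing density on $[0,\infty)$, so its law is a mixture of uniform laws on intervals $[0,x]$. Its second moment is therefore at least $\frac43e^2$. Hence
\[
\frac{e'}e\ge\frac43-\frac1{12e^2}\ge\frac{119}{108}>\frac{15}{14}.
\]

Next let $e<3/5$. Since $s\ge2$, and $j\ge3$ if $t=1$, we have
\[
\frac{\pi(-3/2)}{\pi(-1/2)}=\frac{j+t-2}{j-t+4}\cdot\frac{b'-1/2}{b+3/2}\ge\frac13\cdot\frac12.
\]
The factor $1-\pi(y)/\pi(-y)$ does not decrease from $y=1/2$ to $y=3/2$, so $\nu(3/2)\ge\nu(1/2)/6$. Thus $e'\ge\frac12+\frac17=\frac{15}{14}\cdot\frac35$, and the claim is proved.

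By the claim and \eqref{c-value},
\[
\E\max\{Y,0\}=f_re\le\frac{14}{15}\cdot\frac{w_j}2\cdot\frac{f_r}{1-2f_r}
\le\frac{14}{15}\cdot\frac{w_j}2\,(f+2c).
\]
The lemma follows, because $\Cov(1_\cA,Z_j)=\E[1_\cA Y]+\frac{w_j}2\mu(\cA)$.
\end{proof}

For a pair $P$ let
\[
\omega(P)=\min_T\big(\kappa\rho(P,T)-\Psi(T)\big),
\]
where $T$ runs over the standard threshold pairs. Let $P$ maximize $\Psi+\omega$ among the shifted pairs. We must show that $\Psi(P)+\omega(P)\le0$, so suppose not. Then $P$ is not a standard threshold pair. It is $\kappa$-critical, since $|\omega(P)-\omega(Q)|\le\kappa\rho(P,Q)$.

Some standard threshold pair has $\Psi=0$, so $\omega(P)\le2\kappa$ and $\Psi(P)>-2\kappa$. We may assume that $\alpha\ge\beta$, and then
\[
\alpha+c\ge\exp(-\kappa)(f+c)\ge\frac{299}{300}(f+c).
\]
Apply (ii) of Proposition~\ref{critical-prop} with the $j\in\{m-1,m\}$ that has the parity of $t$. Since $w_j\ge\delta j(n-j)/n$, we get
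\[
\Cov(1_\cA,Z_j)\ge\Big(1-\frac8{300}\Big)w_j(\alpha+c).
\]
Comparison with Lemma~\ref{slack-lem} gives $\frac{284}{300}(\alpha+c)\le\frac{280}{300}(f+c)$. This contradicts the lower bound on $\alpha+c$. \qed

\subsection{Proof of Theorem \ref{stab-thm}: Shifted families}\label{sec:shifted}
By the Cauchy--Schwarz inequality and \eqref{c-value}, every pair satisfies
\[
\sqrt{\alpha\beta}+c\le\sqrt{(\alpha+c)(\beta+c)}\le f+c.
\]
This proves the first assertion. Now let $\sqrt{\alpha\beta}\ge(1-\eps)f$ with $\eps\le10^{-5}\delta$. Since $f/(f+c)=g/(1-f)\le2g$, the same inequality gives
\begin{equation}\label{deficit}
\Psi(P)\ge2\log(1-2\eps g)\ge-5\eps g.
\end{equation}
For a threshold pair $T=(\cT,\cT')$ with measures $\tau,\tau'$, define
\[
D(P,T)=\frac{\mu(\cA\sd\cT)}{\tau+c}+\frac{\mu(\cB\sd\cT')}{\tau'+c}.
\]
Also put
\[
D_0=\frac{10\eps g}\kappa=\frac{3000\eps g}\delta\le0.03,\qquad
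\theta=10^4\,\frac\eps\delta\le0.1.
\]

It suffices to find $T$ with $D(P,T)\le D_0$. Indeed, $c\le\alpha\beta/((1-\eps)^2g)$ gives $\alpha+c\le2.1\alpha/g$. For such a $T$ we then have $\tau+c\le(\alpha+c)/(1-D_0)\le3\alpha/g$. Therefore
\begin{equation}\label{convert}
\mu(\cA\sd\cT)\le\theta\alpha,\qquad\tau\ge(1-\theta)\alpha,\qquad\tau+c\le4\tau/g,
\end{equation}
and likewise for $\cB$ and $\cT'$.

If $P$ is shifted, then Proposition~\ref{shifted-prop} and \eqref{deficit} give a standard threshold pair $T$ with $\Psi(T)\ge-5\eps g$ and $\rho(P,T)\le D_0/2$. If $x$ is one of the two terms of $D(P,T)$, then the corresponding term of $\rho(P,T)$ is at least $x/(1+x)$. Hence $D(P,T)\le2\rho(P,T)\le D_0$. This proves the theorem in case (ii).

\subsection{Proof of Theorem \ref{stab-thm}: Nearly optimal threshold pairs}
If $1\le j<n$ and $2u\ge j+t-1$, then $Z_j-\E Z_j\ge w_j/2$ on the family $\cT=\{Z_j\ge u\}$. So Lemma~\ref{cov-lem} gives
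\begin{equation}\label{J-lower}
J_j(\cT)\ge\frac12\Big(\frac{t-1}j+\frac{s-1}{n-j}\Big)\mu(\cT)\ge\frac\delta2\,\mu(\cT).
\end{equation}
For $1\le r\le k-t$ let $j=t+2r-1$, and put
\begin{gather*}
\delta_1=\frac{t-1}j,\qquad\delta_2=\frac{s-1}{n-j},\\
\lambda_r=\Pr(Z_j\ge t+r),\qquad\pi_r=\Pr(Z_j=t+r-1).
\end{gather*}
Conditioning on $Z_j$ gives
\begin{equation}\label{consecutive}
f_{r-1}=\lambda_r+\frac{1-\delta_1}2\,\pi_r,\qquad f_r=\lambda_r+\frac{1-\delta_2}2\,\pi_r.
\end{equation}
From \eqref{J-threshold} and \eqref{J-lower} we get
\begin{equation}\label{tail}
\frac{(1-\delta_1)(1-\delta_2)}4\,\pi_r\ge\frac{\delta_1+\delta_2}2\,\lambda_r.
\end{equation}

\begin{lemma}\label{near-lem}
Let $T$ be a proper threshold pair with $|K|=m$ and measures $\tau,\tau'$.
\begin{enumerate}
\item If $m>t$ and $r=\lceil(m-t)/2\rceil$, then $\tau\tau'\le f_rf$.
\item If $\tau\tau'\ge(1-\delta^2/10)f^2$, then $\gamma(T)\ge\delta/2$.
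\end{enumerate}
\end{lemma}

\begin{proof}
The hypergeometric distribution is log-concave, and hence so is its tail. So for fixed $m$ the product $\tau\tau'$ is largest when $|u-v|\le1$. If $m=t+2r$, this largest value is $f_r^2$. If $m=t+2r-1$, it is $\lambda_r(\lambda_r+\pi_r)$, which is at most $f_{r-1}f_r$ by \eqref{consecutive} and \eqref{tail}. This proves (i).

For (ii), by reflection it suffices to show that $(t-1)/(m-1)\ge\delta/2$ when $m>t$. Suppose not, and take $r$ as in (i). Since $j\ge m-1$, we have $\delta_1<\delta/2$. As $\delta$ is a weighted average of $\delta_1$ and $\delta_2$, it follows that $\delta_2\ge\delta$. Now \eqref{tail} gives $\lambda_r\le\pi_r/(2\delta)$, and so $f_r\le\pi_r/\delta$. By \eqref{consecutive},
\[
f_{r-1}-f_r\ge\frac\delta4\,\pi_r\ge\frac{\delta^2}4f_r.
\]
Thus $f_r\le(1-\delta^2/5)f$. By (i) this contradicts the assumption on $\tau\tau'$.
\end{proof}

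\subsection{Proof of Theorem \ref{stab-thm}: Undoing the shifts}
Let $\eps\le10^{-8}\delta^3$, so that $\theta\le10^{-4}\delta^2$. Let $P=P_0,P_1,\dots,P_h$ be obtained by successive shifts, with $P_h$ shifted. All these pairs satisfy \eqref{deficit}. By Subsection~\ref{sec:shifted}, there is a standard threshold pair $T=(\cT,\cT')$ with
\[
\Psi(T)\ge-5\eps g\qquad\text{and}\qquad D(P_h,T)\le D_0.
\]
Let its parameters be $([m],u,v)$, where we may assume that $u\ge v$. By \eqref{convert},
\[
\tau\tau'\ge(1-\theta)^2(1-\eps)^2f^2\ge(1-\delta^2/10)f^2.
\]
So $T$ is proper, and $\gamma(T)\ge\delta/2$ by Lemma~\ref{near-lem}.

Put $x=J_m(\cT)/(\tau+c)$ and $y=J_m(\cT')/(\tau'+c)$. Both are less than $1$, and \eqref{convert} and \eqref{J-lower} give
\begin{equation}\label{x-lower}
x\ge\delta g/8.
\end{equation}
We next compare $x$ and $y$. Let a tilde denote the image under $(m\ \,m+1)$. Since $(\cT\cup\tilde\cT,\cT'\cap\tilde\cT')$ is a pair, we have
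\[
\log(1+x)+\log(1-y)\le-\Psi(T)\le x/4.
\]
If $y<x/(1+x)$, the left side is at least $x/(1+x)-y$. So in any case $x/2-y\le x/4$. Exchanging union and intersection gives $y/2-x\le x/4$. Hence
\begin{equation}\label{comparable}
x/4\le y\le4x.
\end{equation}

\begin{claim}\label{local}
If a pair $Q$ satisfies $\Psi(Q)\ge-5\eps g$ and $D(Q,T)\le\delta g/1200$, then $D(Q,T)\le D_0$.
\end{claim}

\begin{proof}
Write $Q=(\cC,\cD)$ and $D=D(Q,T)\le\kappa/4$. Let
\[
a_+=\frac{\mu(\cC\setminus\cT)}{\tau+c},\qquad a_-=\frac{\mu(\cT\setminus\cC)}{\tau+c},
\]
and define $b_+,b_-$ in the same way from $\cD$ and $\cT'$. These four numbers add up to $D$.

Shift the pair $(\cC\cup\cT,\cD\cap\cT')$ to a shifted pair $Q_1$. Since $T$ is shifted, the first family still contains $\cT$ and the second still lies in $\cT'$. Therefore
\[
\rho_1:=\rho(Q_1,T)=\frac{a_+}{1+a_+}+b_-\le D.
\]
We show that
\begin{equation}\label{one-sided}
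\log(1+a_+)+\log(1-b_-)=\Psi(Q_1)-\Psi(T)\le-\kappa\rho_1.
\end{equation}
Let $T_1=(\cT_1,\cT_1')$ be the pair that Proposition~\ref{shifted-prop} gives for $Q_1$. If $T_1=T$, we are done. Otherwise $\cT_1$ is defined by parameters other than $([m],u)$. So whenever $A\in\cT$ and $\tilde A\notin\cT$, the family $\cT_1$ contains both of these sets or neither. Hence $\mu(\cT\sd\cT_1)\ge J_m(\cT)$, and $\rho(T,T_1)\ge x/(1+x)\ge\delta g/16$ by \eqref{x-lower}. It follows that
\[
\Psi(Q_1)\le-\kappa\Big(\frac{\delta g}{16}-\rho_1\Big)\le-5\eps g-\kappa\rho_1\le\Psi(T)-\kappa\rho_1.
\]
This proves \eqref{one-sided}.

Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, inequality \eqref{one-sided} gives
\[
a_+-b_-\le-\kappa(a_++b_-)+2(a_+^2+b_-^2).
\]
The pair $(\cC\cap\cT,\cD\cup\cT')$ gives the same inequality for $b_+$ and $a_-$. Adding the two, we obtain
\[
\Psi(Q)-\Psi(T)\le a_+-a_-+b_+-b_-\le-\kappa D+2D^2\le-\kappa D/2.
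\]
As $\Psi(T)\le0$, it follows that $D\le10\eps g/\kappa=D_0$.
\end{proof}

By relabelling, Claim~\ref{local} holds for every copy of $T$ under a permutation of $[n]$. Suppose that $D(P_i,T_i)\le D_0$ for such a copy $T_i$, where $i\ge1$. By \eqref{comparable}, we have
\[
\min\{x,y\}\,d\le D\le4\min\{x,y\}\,d.
\]
So Lemma~\ref{unshift-lem} gives a copy $T_{i-1}$ with
\[
D(P_{i-1},T_{i-1})\le\frac{24}\delta D_0=\frac{72000\,\eps g}{\delta^2}\le\frac{\delta g}{1200}.
\]
Claim~\ref{local} improves this to $D(P_{i-1},T_{i-1})\le D_0$. By induction $D(P,T_0)\le D_0$, and \eqref{convert} completes the proof of Theorem~\ref{stab-thm}. \qed

\begin{proof}[Proof of Corollary~\ref{star-cor}]
Here $s\ge2$ and $\delta\ge\zeta/(1+\zeta)\ge\zeta/2$. Hence $\eps\le10^{-8}\delta^3$ and $\theta\le2\cdot10^4\eps/\zeta$.

Suppose that $k>t$. For $r=1$ the coefficients of $\pi_1$ in \eqref{consecutive} are
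\[
\frac1{t+1}\qquad\text{and}\qquad\frac{k-t}{n-t-1}\le\frac1{(1+\zeta)(t+1)}.
\]
Also $\lambda_1=\frac{k-t}{n-t}f_0\le f_0/2$. Therefore
\[
f_0-f_1\ge\frac\zeta{1+\zeta}(f_0-\lambda_1)\ge\frac\zeta4f_0.
\]
Since $\delta_2-\delta_1$ increases with $r$, \eqref{consecutive} gives $f_0>f_1>\dots>f_{k-t}$. So $f=f_0$. By Lemma~\ref{near-lem}~(i), every proper threshold pair with $|K|>t$ has $\tau\tau'\le(1-\zeta/4)f_0^2$. If $k=t$, then again $f=f_0$, and there is no such pair.

The threshold pair given by Theorem~\ref{stab-thm} has
\[
\tau\tau'\ge(1-\theta)^2(1-\eps)^2f_0^2>(1-\zeta/4)f_0^2.
\]
Thus $|K|=t$, and both its families equal some $\cF\cong\cF_0$. Each of the two symmetric differences has size at most $\frac\theta{1-\theta}|\cF|$, which gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{single-cor}]
Apply Theorem~\ref{stab-thm} with $\cB=\cA$. Then $\mu(\cT\sd\cT')\le2\theta\alpha$. If $u>v$, say, then \eqref{J-threshold} and \eqref{J-lower} give
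\[
\mu(\cT'\setminus\cT)\ge\frac\delta2\,\tau\ge\frac\delta2(1-\theta)\alpha>2\theta\alpha,
\]
a contradiction. So $u=v$, and $\cT$ is isomorphic to a Frankl family.
\end{proof}

\section{An Application to Johnson Graphs}\label{sec:application}
The Johnson graph has vertex set $\binom{[n]}k$, and the distance between $A$ and $C$ is $|A\setminus C|$. Christofides, Ellis and Keevash \cite{CEK} showed that a family of density $\alpha$ has vertex boundary of density at least a constant times $\alpha(1-\alpha)\sqrt{n/(k(n-k))}$. Theorem~\ref{odds-thm} gives an inequality of the same type with the best constant, for all $n$ and $k$ and for boundaries of any width.

\begin{theorem}\label{johnson-thm}
Let $h\ge1$, and let $\cA,\cC\subset\binom{[n]}k$ be non-empty families at distance greater than $h$. Then
\[
\frac{1-\mu(\cA)-\mu(\cC)}{\mu(\cA)\mu(\cC)}\ \ge\ \min_{m,u}\
\frac{\Pr(u-h\le Z_m<u)}{\Pr(Z_m\ge u)\,\Pr(Z_m<u-h)},
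\]
where the minimum is over all integers $m\in[n-1]$ and $u$ for which the denominator is positive. If equality holds, then after a permutation of $[n]$ we have $\cA=\{Z_m\ge u\}$ and $\cC=\{Z_m<u-h\}$ for some $m$ and $u$.
\end{theorem}

\begin{proof}
Let $\cB=\{[n]\setminus C:C\in\cC\}$. Then $\cA$ and $\cB$ are cross $t$-intersecting with $\ell=n-k$ and $s=t=h+1$, and \eqref{standing} holds. The left side equals $1/R(\cA,\cB)-1$. The threshold pair with parameters $([m],u,v)$ corresponds to $\cA=\{Z_m\ge u\}$ and $\cC=\{Z_m<u-h\}$. Since $s,t\ge2$, both assertions follow from Theorem~\ref{odds-thm}.
\end{proof}

\end{document}
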